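\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{shapes.geometric}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\ZL}{\mathcal Z_L}
\newcommand{\X}{\mathsf X}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\Foll}{\mathit{Foll}}
\newcommand{\End}{\mathit{End}}
\newcommand{\col}{\mathit{col}}
\newcommand{\st}{\mathit{st}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\mem}{\mathrm{mem}}
\newcommand{\Ex}{\mathit{Act}^{\exists}}
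\newcommand{\Ax}{\mathit{Act}^{\forall}}

\title{Minimal good-for-games Rabin, Streett and Muller automata\\ for all $\omega$-regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casares, Colcombet and Lehtinen showed that the least size of a good-for-games Rabin automaton for a Muller language can be read off its Zielonka tree, by taking sums at some nodes and maxima at the others. We prove that, once alternation is allowed, such a formula holds for every $\omega$-regular language, and for Streett and Muller acceptance as well. One tree attached to the language gives the exact minimum for each type of acceptance, and a minimal automaton can be built in polynomial time from a deterministic parity automaton. For a class of languages containing the Muller and the coBüchi languages, the minimal Rabin automaton can be taken non-deterministic. Finally, we prove their conjecture that minimising the number of Rabin pairs of a state-minimal automaton is NP-complete.
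\end{abstract}

\section{Introduction}

\textbf{Games and reductions.}
Two players, Eve and Adam, build an infinite path in a graph labelled by letters, and Eve wins if its label belongs to a language $L$. Such games underlie the synthesis of reactive systems. They are usually solved by composing the graph with an automaton for $L$, which yields a game with a standard winning condition: parity, Rabin, Streett or Muller. The automata for which this composition is always correct are called \emph{good-for-games} (GFG), or history-deterministic~\cite{HP06,Col13,BL19}. They may be non-deterministic or even alternating, provided that each player can make their choices without knowing the rest of the word. The composition multiplies the size of the game by the size of the automaton, so the smallest GFG automaton gives the best reduction of this kind.

\textbf{Muller languages.}
Suppose that membership in $L$ depends only on the set of letters occurring infinitely often. Casares, Colcombet and Lehtinen~\cite{CCL22} determined the least size of a non-deterministic GFG Rabin automaton for such a language. It is obtained from the Zielonka tree~\cite{Zie98} by adding at accepting nodes and maximising at rejecting nodes. This is also the formula of Dziembowski, Jurdziński and Walukiewicz~\cite{DJW97} for the memory that Eve needs in games with condition $L$. The authors of~\cite{CCL22} present their theorem as an answer, in a special case, to the problem of finding general methods for building GFG automata.

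\begin{quote}
Question A: Is there such a formula, with a matching construction, for every $\omega$-regular language and every standard type of acceptance?
\end{quote}

There are two obstacles. First, the lower bound in~\cite{CCL22} comes from memory, and in general memory is too small to give the right bound. Second, minimising non-deterministic GFG automata is NP-complete already for generalised Büchi acceptance~\cite{CIKMP25}. We overcome the first with a new lower-bound argument, and the second by working with the full class of automata that compose with games, that is, with alternating ones.

\textbf{Rabin pairs.}
The cost of solving a Rabin game also depends on its number of pairs. It is conjectured in~\cite{CCL22} that this second parameter is hard to optimise.

\begin{quote}
Question B: How hard is it to find, among the smallest GFG Rabin automata for a Muller language, one with the fewest pairs?
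\end{quote}

\paragraph*{Contributions.}
\begin{enumerate}
\item We answer Question A positively (Theorem~\ref{thm:main}). Every $\omega$-regular language has a Zielonka tree whose nodes are transition systems. The least number of states of an alternating GFG automaton is given by a recursion on this tree. The type of acceptance only decides how the children of a node are combined:
\begin{center}
\begin{tabular}{l|cccc}
 & Rabin & Streett & Muller & parity\\ \hline
accepting (round) nodes & sum & max & max & sum\\
rejecting (square) nodes & max & sum & max & sum
\end{tabular}
\end{center}
In each case a minimal automaton can be built in polynomial time from a deterministic parity automaton. The main step is the lower bound (Lemma~\ref{lem:descent}). It assumes nothing about the structure of the competing automaton, and it does not use positional strategies, which are unavailable with Muller acceptance.
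\item We give a condition on the tree under which a minimal Rabin automaton can be taken non-deterministic (Proposition~\ref{prop:thin}). In particular, for Muller languages the memory of Eve is a lower bound even for alternating GFG Rabin automata, and the memory of Adam is the exact size for Streett acceptance.
\item We answer Question B: the problem is NP-complete, as conjectured (Theorem~\ref{thm:pairs}).
\end{enumerate}

\textbf{Related work.}
Abu Radi and Kupferman~\cite{AK22} minimise non-deterministic GFG coBüchi automata in polynomial time. Casares, Idir, Kuperberg, Mascle and Prakash~\cite{CIKMP25} extend this to generalised coBüchi automata. For deterministic Rabin automata the problem is NP-complete~\cite{Cas22}. The alternating cycle decomposition~\cite{CCF21,CCFL24} turns a Muller automaton into a GFG Rabin automaton that is optimal among those mapping onto the given one, but need not be minimal for its language. Alternating GFG automata can be exponentially smaller than non-deterministic ones~\cite{BKLS20}.

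The closest work is that of Casares, Löding and Walukiewicz on \emph{layered automata}~\cite{CLW26}, which follows the canonical representations of~\cite{ES22,Ehl25}. A layered automaton is a stack of deterministic transition systems linked by morphisms, and it generalises the Zielonka tree. They show that every $\omega$-regular language has a unique minimal consistent layered automaton, computable in polynomial time, and that it defines an alternating GFG parity automaton. The idea of our tree is theirs, and we claim no novelty for it. We give a short direct construction, in the style of the Fischer covers of sofic shifts~\cite{Fis75,LM95}, and use none of their results. They conjecture that their automaton is minimal among alternating GFG parity automata. The parity column above is the corresponding statement for our tree. We include it because it needs no extra argument and bounds the size of the tree, but our subject is the other three columns. To our knowledge, no exact bound for arbitrary $\omega$-regular languages was known for any of them.

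Our upper bound combines layered automata with the sharing of states used in~\cite{CCL22,CIKMP25}. Its resolvers follow the longest surviving run, as in~\cite{KS15,CLW26}. Concerning Question B, NP-completeness was known for minimising pairs on top of a fixed deterministic automaton~\cite{CM24}, and for minimising together the states and colours of generalised coBüchi automata~\cite{CIKMP25}.

\textbf{Structure of this document.}
Section~\ref{sec:def} fixes the definitions and constructs the tree. Section~\ref{sec:main} proves the formula, first as a lower bound and then as an upper bound, and relates it to memory. Section~\ref{sec:pairs} deals with Rabin pairs, and Section~\ref{sec:concl} concludes.

\section{Definitions}\label{sec:def}

\textbf{Notations.}
Alphabets are finite. Graphs are finite and directed, may have parallel edges, and have no vertex without an outgoing edge. A \emph{bottom component} is a strongly connected component that no edge leaves. An infinite path in a strongly connected graph is \emph{generic} if every finite path of the graph occurs in it infinitely often. Generic paths exist from every vertex. In a tree, each node counts as its own ancestor and descendant, and the root has depth $0$.

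\subsection{Automata and good-for-gameness}

\textbf{Acceptance conditions.}
A \emph{Muller condition} over a set $\Gamma$ of colours declares each non-empty subset of $\Gamma$ \emph{accepting} or \emph{rejecting}. An infinite sequence of colours is accepting if the set of colours occurring infinitely often is. We use three special cases.
\begin{description}
\item[Rabin.] There is a list of pairs of disjoint sets of colours, called the green and red colours of the pair. A set is accepting if, for some pair, it contains a green colour and no red one. A union of rejecting sets is then rejecting.
\item[Streett.] This is the complement of a Rabin condition. A union of accepting sets is accepting.
\item[Parity.] Colours are integers, called priorities, and a set is accepting if its minimum is even. Both closure properties hold.
\end{description}
A \emph{Muller language} is the set of accepting sequences of a Muller condition.

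\textbf{Automata.}
An \emph{alternating automaton} $\A$ over $\Sigma$ has a finite set $Q$ of states, an initial state $q_0$, a Muller condition over some $\Gamma$, and a formula $\delta(q,a)$ for each $q\in Q$ and $a\in\Sigma$. The formulas are built from atoms $(c,q')\in\Gamma\times Q$ using $\vee$ and $\wedge$, without constants. Thus automata are complete and acceptance is on transitions. The automaton is \emph{non-deterministic} if only $\vee$ is used. Its \emph{size} is $|Q|$.

A \emph{play} over a word $a_0a_1\dots$ proceeds in rounds. In round $n$ the players go down the formula $\delta(q_n,a_n)$, Eve choosing at disjunctions and Adam at conjunctions, until they reach an atom $(c_n,q_{n+1})$. The play is accepting if $c_0c_1\dots$ is.

\textbf{Good-for-gameness.}
A \emph{resolver for Eve} for a language $L$ is a strategy that, in round $n$, depends only on $a_0\dots a_n$ and on the earlier choices, and that makes every play over a word of $L$ accepting. A \emph{resolver for Adam} is such a strategy for Adam that makes every play over a word outside $L$ rejecting. We say that $\A$ is a \emph{GFG automaton for $L$} if both players have resolvers. Then $\A$ recognises $L$ in the usual sense. Having both resolvers is equivalent to composing correctly with all games~\cite{BL19}. For non-deterministic automata this is the usual notion.

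\subsection{Transition systems}

Fix an $\omega$-regular language $L\subseteq\Sigma^\omega$, and a deterministic parity automaton $\D$ for $L$ whose states are all reachable.

A \emph{system} is a graph with edges labelled by $\Sigma$, in which each state $p$ has at most one $a$-successor $p\cdot a$ for each letter $a$. We write $\Foll(p)$ for the set of finite words that can be read from $p$. A \emph{system over $S$} is a system $T$ with a map $\mu$ from its states to those of $S$, such that $\mu(t\cdot a)=\mu(t)\cdot a$ whenever $t\cdot a$ is defined. We say that $t$ lies \emph{over} $\mu(t)$, and that a path of $T$ is a \emph{lift} of its image in $S$. The \emph{trace} $\Tr(T)$ is the set of finite paths of $S$ that have a lift to $T$. The system $T$ is \emph{reduced} if distinct states over the same state have distinct sets $\Foll$. For $u\in\Tr(T)$, let $\End_T(u)$ be the set of last states of the lifts of $u$. The path $u$ is \emph{synchronising} if this set is a singleton.

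The next lemma is standard in symbolic dynamics~\cite[Chapter~3]{LM95}.

\begin{lemma}\label{lem:sync}
Let $T$ and $T'$ be strongly connected systems over $S$.
\begin{enumerate}
\item $\Tr(T)\subseteq\Tr(T')$ if and only if $\Foll(t)\subseteq\Foll(t')$ for some $t\in T$ and $t'\in T'$ over the same state.
\item If $T$ is reduced, every path of $\Tr(T)$ extends to a synchronising one.
\item If $T$ and $T'$ are reduced and have the same trace, they are isomorphic over $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The condition is sufficient because every finite path of $T$ is a suffix of a path from $t$. Conversely, choose a finite path of $T$ whose image $u$ minimises $|\End_{T'}(u)|$. Let $t$ be its last state and let $t'\in\End_{T'}(u)$. Extending the path by a word of $\Foll(t)\setminus\Foll(t')$ would contradict minimality.

(2) Choose an extension $u\in\Tr(T)$ minimising $|\End_T(u)|$. If this set had two states, a word $z$ readable from just one of them would make $\End_T(uz)$ non-empty and smaller.

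(3) An extension of a synchronising path within the trace is synchronising. So by (2) some $u$ synchronises both systems, say to $t$ and $t'$. Then $\Foll(t)=\{z: uz\in\Tr(T)\}=\Foll(t')$. Since both systems are reduced and strongly connected, $t\cdot z\mapsto t'\cdot z$ is an isomorphism.
\end{proof}

The \emph{residual system} $R$ has as states the languages $u^{-1}L$ for $u\in\Sigma^*$, with $r\cdot a=a^{-1}r$. All systems below are over $R$, by composing the maps $\mu$. An infinite path that starts over the residual $r$ is \emph{positive} if its label belongs to $r$, and \emph{negative} otherwise. This sign is preserved by taking suffixes, images and lifts.

For a system $S$ over $R$, let $\D\otimes S$ be the following system over $S$. Its states are the pairs $(d,p)$ such that $p$ lies over the language accepted from $d$. Its edges are $(d,p)\to(d\cdot a,p\cdot a)$, with the priorities of $\D$. A path of $S$ from $p$ has a unique lift from each such $(d,p)$, and it is positive exactly when this lift satisfies the parity condition.

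\begin{lemma}\label{lem:01}
In a strongly connected system $T$ over $R$, all generic paths have the same sign.
\end{lemma}
\begin{proof}
Fix $t\in T$. There is a finite path $\theta$ from $t$ whose lift from every $(d,t)$ enters a bottom component of $\D\otimes T$ and traverses all its edges. To build it, treat the states $d$ one after the other, extending the path each time. A generic path contains $\theta$ infinitely often. So each of its lifts ends in a bottom component and sees all its edges infinitely often.

Now fix a generic path $\pi$ from $t$. Every bottom component contains some $(d,t)$. Lifting $\pi$ from there shows that the least priority of the component is even exactly when $\pi$ is positive. Hence all bottom components agree, and so do all generic paths.
\end{proof}

\subsection{The Zielonka tree of an $\omega$-regular language}

\begin{definition}\label{def:tree}
The \emph{Zielonka tree} $\ZL$ is a tree of systems. Nodes of even depth are \emph{square} and nodes of odd depth are \emph{round}. The root is $R$. An infinite path of a node $S$ is \emph{opposite} for $S$ if it is positive and $S$ is square, or negative and $S$ is round. The children of $S$ are finitely many systems over $S$ such that:
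\begin{enumerate}
\item[(Z1)] each child is reduced and strongly connected, and the images of its generic paths are opposite for $S$;
\item[(Z2)] every opposite path of $S$ has a suffix that lifts to a child;
\item[(Z3)] the traces of distinct children are incomparable for inclusion.
\end{enumerate}
\end{definition}

So, apart from the root, round nodes have positive generic paths and square nodes have negative ones.

\begin{proposition}\label{prop:tree}
The tree $\ZL$ exists and is unique up to isomorphism. The children of a node $S$ can be computed from $S$ and $\D$ in polynomial time.
\end{proposition}
\begin{proof}
Suppose that $S$ is square; for a round node, replace ``even'' by ``odd''. For each even priority $c$, delete from $\D\otimes S$ the edges of priority less than $c$, and collect the strongly connected components containing an edge of priority $c$. Their generic paths are opposite for $S$, and every opposite path has a suffix that lifts to one of them.

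In each collected system, merge the states that have the same image in $S$ and the same set $\Foll$. The result is reduced, strongly connected and has the same trace. Generic paths are mapped to generic paths, so (Z1) holds by Lemma~\ref{lem:01}. Now keep one system for each maximal trace, which gives (Z3). By König's lemma, an infinite path lifts to $T$ as soon as all its finite prefixes are in $\Tr(T)$, so (Z2) still holds. All steps take polynomial time, by Lemma~\ref{lem:sync}(1).

For uniqueness, consider two families satisfying (Z1)--(Z3). Apply (Z2) to the image of a generic path of a member of one family. This shows that its trace is included in the trace of a member of the other. By (Z3) the two families have the same traces, and Lemma~\ref{lem:sync}(3) applies.
\end{proof}

We shall see in Proposition~\ref{prop:lower} that $\ZL$ is finite. The proof of that proposition does not use finiteness.

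\begin{example}\label{ex:run}
Our running example is over $\{a,b,c\}$. Let $L$ contain the words ending in $a^\omega$, and the words with finitely many factors $aa$, infinitely many $b$ and infinitely many $c$. There is one residual. The root has two children. The first, $V$, is a single state with an $a$-loop. The second, $U$, has states $u_0$ and $u_1$, with $u_0\cdot a=u_1$ and $u_i\cdot b=u_i\cdot c=u_0$. The children $U_b$ and $U_c$ of $U$ are obtained by deleting its $b$-edges and its $c$-edges, respectively. See Figure~\ref{fig:tree}.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\node[draw] (R) at (0,2.2) {$R$: 1 state};
\node[draw,ellipse] (V) at (-2.4,1.1) {$V$: 1 state};
\node[draw,ellipse] (U) at (2.2,1.1) {$U$: 2 states};
\node[draw] (B) at (0.8,0) {$U_b$: 2 states};
\node[draw] (C) at (3.6,0) {$U_c$: 2 states};
\draw (R)--(V) (R)--(U) (U)--(B) (U)--(C);
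\end{tikzpicture}
\caption{The tree $\ZL$ of Example~\ref{ex:run}.}\label{fig:tree}
\end{figure}

\begin{definition}\label{def:size}
Let $\X$ be one of the types Rabin, Streett, Muller and parity. The \emph{$\X$-separating} nodes are the round nodes for Rabin, the square nodes for Streett, no node for Muller, and all nodes for parity. For a state $p$ of a node $S$, put
\[
\size_\X(p)=\max\Big(1,\ \bigoplus_{T\text{ child of }S}\ \ \sum_{t\in T,\ \mu(t)=p}\size_\X(t)\Big),
\]
where $\bigoplus$ is a sum if $S$ is $\X$-separating and a maximum otherwise. Empty sums and maxima are $0$. Finally, $\size_\X(L)=\sum_{r\in R}\size_\X(r)$.
\end{definition}

In Example~\ref{ex:run}, the Muller, Streett, Rabin and parity sizes are $2$, $3$, $4$ and $5$.

\section{Minimal GFG automata correspond to placements of the Zielonka tree}\label{sec:main}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
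Let $L$ be an $\omega$-regular language and let $\X$ be Rabin, Streett, Muller or parity. The least size of an alternating GFG $\X$-automaton for $L$ is $\size_\X(L)$. An automaton of this size can be built in polynomial time from a deterministic parity automaton for $L$.
\end{theorem}

In the Muller case the algorithm outputs the condition as a Boolean formula, that is, in Emerson--Lei form. The lower bound holds however the condition is represented.

Both directions go through the following notion, which extends the numbering of leaves used in~\cite{CCL22}. An \emph{$\X$-placement} in a finite set $Q$ assigns a non-empty set $\eta(p)\subseteq Q$ to each state $p$ of each node of $\ZL$, so that:
\begin{enumerate}
\item[(P1)] $\eta(t)\subseteq\eta(\mu(t))$ for every state $t$ of a node other than the root;
\item[(P2)] distinct states of the same node receive disjoint sets;
\item[(P3)] states of distinct children of an $\X$-separating node receive disjoint sets.
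\end{enumerate}

\begin{lemma}\label{lem:place}
Assume that $\ZL$ is finite. There is an $\X$-placement in $Q$ if and only if $|Q|\geq\size_\X(L)$. One can then be computed from $\ZL$ in polynomial time.
\end{lemma}
\begin{proof}
Induction from the leaves gives $|\eta(p)|\geq\size_\X(p)$ for every placement, and (P2) at the root gives the bound. Conversely, give the states $r\in R$ disjoint sets of cardinality $\size_\X(r)$, and proceed downwards. A set $\eta(p)$ of cardinality $\size_\X(p)$ has room for disjoint sets of cardinality $\size_\X(t)$ for the states $t$ over $p$ in any one child. At a separating node it has room for those of all children together. States over different states get disjoint sets automatically.
\end{proof}

In Section~\ref{sec:lower} we extract a placement from any GFG automaton. In Section~\ref{sec:upper} we turn any placement into a GFG automaton.

\subsection{A GFG automaton induces a placement}\label{sec:lower}

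\begin{proposition}\label{prop:lower}
Let $\A$ be an alternating GFG $\X$-automaton for $L$, with states $Q$ and colours $\Gamma$. Then $\ZL$ has depth at most $|\Gamma|$ and has an $\X$-placement in $Q$.
\end{proposition}

We shall attach to each node $S$ a part of $\A$ that is still GFG on the paths of $S$, and in which the state of $\A$ determines the state of $S$. Suppose that one state of $\A$ served two states of a round child. Eve could then switch from one to the other. In this way she would produce the colours of an accepting play while reading a word that lifts to no child, and this would defeat Adam's resolver. The difficulty is that this resolver sees the letters, and may react to a switch by using other colours. We therefore shrink the moves of both players until no such reaction is left.

\subsubsection{Frames}

An \emph{action} of Eve in $\delta(q,a)$ selects an operand at every disjunction. Actions of Adam are defined likewise for conjunctions. A pair of actions $(x,y)$ determines an atom, and so a colour and a next state. A resolver can be seen as choosing an action in each round, without seeing the opponent's action for that round. In this subsection all resolvers are of this form, so the two players have symmetric roles.

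A \emph{frame} $K$ over a system $S$ consists of a non-empty set of \emph{positions} $v=(q,p)\in Q\times S$ and, for each position and each letter $a$ readable from $p$, non-empty sets of actions $\Ex_K(v,a)$ and $\Ax_K(v,a)$ for Eve and Adam in $\delta(q,a)$. We require that whenever a pair of these actions leads to $q'$, the pair $(q',p\cdot a)$ is a position. We write $\col(K)$ for the set of colours produced by these pairs of actions. A play in $K$ starts in a position, follows an infinite path of $S$, and uses only the actions of $K$. We use the following terms.
\begin{itemize}
\item $K$ is \emph{full} if it has a position over every state of $S$. This is automatic if $S$ is strongly connected.
\item $K$ is \emph{injective} if each state of $\A$ occurs in at most one position.
\item Eve \emph{resolves} $K$ if, from every position, she has a strategy in $K$ that makes every play along a positive path accepting. Adam \emph{resolves} $K$ if the same holds for him, with ``negative'' and ``rejecting''. The frame is \emph{GFG} if both players resolve it.
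\item A frame $H$ over a child of $S$ \emph{refines} $K$ if, for each position $(q,t)$ of $H$, the pair $(q,\mu(t))$ is a position of $K$ at which all the actions of $H$ at $(q,t)$ are allowed.
\end{itemize}

Resolving a frame means winning a finite game with an $\omega$-regular condition, so finite memory suffices~\cite{BL69}. Hence Adam resolves $K$ exactly when he has a \emph{resolver graph}. This is a finite graph whose vertices, called \emph{configurations}, each lie over a position, with at least one over every position. For a configuration $m$ over $v$ and a readable letter $a$, it specifies an action $\tau(m,a)\in\Ax_K(v,a)$. For each $x\in\Ex_K(v,a)$, it has an edge from $m$ to a configuration $m\cdot(a,x)$ over the resulting position. Its infinite paths are thus plays, and we require those along negative paths to be rejecting. This requirement can be imposed from every configuration because signs and acceptance do not depend on finite prefixes. Resolver graphs for Eve are defined dually. We write $\st(m)$ for the state of $\A$ in the position of $m$.

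\begin{lemma}\label{lem:root}
There is a full, injective GFG frame over $R$.
\end{lemma}
\begin{proof}
Take as positions the pairs $(q,r)$ such that both players have resolvers from $q$ for the language $r$. At $(q,r)$ with letter $a$, allow Eve the actions after which, whatever Adam's action is, she has a resolver for $r\cdot a$ from the next state. Define Adam's actions dually. The continuation of a resolver is a resolver, so resolvers use only such actions. In particular these sets are non-empty. A pair of allowed actions leads to a position. We therefore have a GFG frame, and it is full because $(q_0,L)$ is a position.

Suppose that $(q,r)$ and $(q,r')$ are positions and $w\in r\setminus r'$. Let Eve's resolver for $r$ play against Adam's resolver for $r'$ over $w$. The play is both accepting and rejecting, which is absurd. So the frame is injective.
\end{proof}

\subsubsection{Descending in the tree}

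Call a set of colours \emph{opposite} for a node $S$ if it is accepting and $S$ is square, or rejecting and $S$ is round.

\begin{lemma}\label{lem:descent}
Let $K$ be a full, injective GFG frame over a node $S$, and let $T_1,\dots,T_k$ be distinct children of $S$. Assume that $k=1$, or that the sets of colours opposite for $S$ are closed under union. Then there are injective GFG frames $K_i$ over $T_i$, refining $K$, such that:
\begin{itemize}
\item no state of $\A$ occurs in two of them;
\item for each $i$ there is a set $C_i$, opposite for $S$, with $\col(K_i)\subseteq C_i\subseteq\col(K)$.
\end{itemize}
\end{lemma}
\begin{proof}
We assume that $S$ is square. The other case follows by exchanging Eve with Adam, positive with negative, and accepting with rejecting. Fix a resolver graph $M$ for Adam in $K$, with actions $\tau(m,a)$.

A \emph{candidate} consists of frames $H_i$ over $T_i$, for $1\le i\le k$, which refine $K$ and are resolved by Eve, and of a set $N$ of configurations of $M$, such that:
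\begin{enumerate}
\item[(C1)] the states $\st(m)$ for $m\in N$ are exactly the states occurring in some $H_i$;
\item[(C2)] if $m\in N$, if $v=(\st(m),t)$ is a position of some $H_i$, and if $a$ is readable from $t$, then $\tau(m,a)\in\Ax_{H_i}(v,a)$, and $m\cdot(a,x)\in N$ for all $x\in\Ex_{H_i}(v,a)$.
\end{enumerate}
Condition (C2) makes sense because $K$ is injective, so that $m$ lies over $(\st(m),\mu(t))$.

Candidates exist. Let $H_i$ have all the positions $(q,t)$ such that $(q,\mu(t))$ is a position of $K$, with all the actions of $K$. It has a position since $K$ is full, and Eve resolves it as she resolves $K$. Let $N$ contain every configuration whose state occurs in some $H_i$.

From now on, fix a candidate minimising the total number of positions, allowed actions and configurations.

\medskip\noindent\emph{Step 1: each set $\col(H_i)$ is accepting.}
Take a resolver graph for Eve in $H_i$, and a bottom component $E$ of it. Let $H_i'$ have the positions under $E$. Allow Eve only the actions she uses in $E$, and leave Adam's actions unchanged. Every pair of allowed actions is realised by an edge of $E$. So $H_i'$ is a frame, $E$ is a resolver graph for Eve in it, and the edges of $E$ carry exactly the colours $\col(H_i')$.

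Replace $H_i$ by $H_i'$, and remove from $N$ the configurations whose state no longer occurs in any frame. Condition (C1) holds. So does (C2): Adam's actions have not changed, and a successor required by (C2) has its state in one of the new frames, so it has not been removed. By minimality, $H_i'=H_i$.

Every finite path of $T_i$ can be followed in $E$. A generic path of $E$ therefore follows a generic path of $T_i$, which is positive. So it is an accepting play, and the colours it sees infinitely often form the set $\col(H_i)$.

\medskip\noindent\emph{Step 2: the switching graph.}
Let $G$ be the subgraph of $M$ on $N$ with the edges $m\to m\cdot(a,x)$ described in (C2), for all possible $i$ and $t$. Consecutive edges of a path of $G$ may come from unrelated choices of $i$ and $t$; this is how Eve switches. Let $B$ be a bottom component of $G$, and let $I$ be the set of indices $i$ such that $H_i$ shares a state of $\A$ with $B$. We claim that:
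\begin{enumerate}
\item[(a)] for $i\in I$, every state occurring in $H_i$ occurs in $B$;
\item[(b)] the colours on the edges of $B$ form the set $\bigcup_{i\in I}\col(H_i)$;
\item[(c)] no edge of $G$ enters $B$ from outside.
\end{enumerate}

For $i\in I$, let $H_i'$ keep the positions $(q,t)$ of $H_i$ such that $q$ occurs in $B$. Leave Eve's actions unchanged, and allow Adam only the actions $\tau(m,a)$ with $m\in B$ and $\st(m)=q$. By (C2) these are actions of $H_i$. Every pair of allowed actions is realised by an edge of $B$, so $H_i'$ is a frame. Eve resolves it, since only Adam has been restricted. For $j\notin I$, put $H_j'=H_j$. Let $N^\circ$ be the set of configurations in $N$ whose state occurs in some $H_j$ with $j\notin I$.

The frames $H_i'$ and the set $B\cup N^\circ$ form a candidate. Condition (C1) is clear. For $m\in B$, the state $\st(m)$ occurs only in frames with index in $I$, and (C2) holds by construction. For $m\in N^\circ$, the state $\st(m)$ does not occur in $B$, by the definition of $I$. It therefore occurs only in frames $H_j'$ with $j\notin I$, and the successors required by (C2) are in $N^\circ$.

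By minimality, $H_i'=H_i$ for all $i$, which gives (a) and (b). Also $N=B\cup N^\circ$, and we have just seen that edges leaving a configuration of $N^\circ$ end in $N^\circ$, which is disjoint from $B$. This gives (c). Every vertex reaches some bottom component, so (c) implies that $G$ is the disjoint union of its bottom components.

\medskip\noindent\emph{Step 3: the frames $H_i$ have no state in common.}
Keep $B$ and $I$ as above. By (b), Step 1 and the hypothesis of the lemma, a generic path of $B$ is an accepting play. It is a path of Adam's resolver graph, so the path of $S$ that it follows is positive. By (Z2), a suffix of that path lifts to a child $T$ of $S$. By genericity,
\begin{equation}\label{eq:trace}
\text{every finite path of $B$ follows a path of $S$ that belongs to $\Tr(T)$.}
\end{equation}
Let $i\in I$. The frame $H_i$ is full, so by (a) every finite path of $T_i$ can be followed in $B$. Hence $\Tr(T_i)\subseteq\Tr(T)$, and $T_i=T$ by (Z3). So $I$ is a singleton. A state common to $H_i$ and $H_j$ occurs in some bottom component, by (C1) and Step 2, and therefore $i=j$.

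\medskip\noindent\emph{Step 4: injectivity.}
Fix $i$, and a component $B$ with $I=\{i\}$, so that \eqref{eq:trace} holds with $T=T_i$. We now forbid switching. Consider the graph on the pairs $(m,t)$ such that $m\in B$ and $v=(\st(m),t)$ is a position of $H_i$. Its edges are $(m,t)\to(m\cdot(a,x),t\cdot a)$, for $a$ readable from $t$ and $x\in\Ex_{H_i}(v,a)$. Let $E$ be a bottom component of this graph.

Let $K_i$ have the positions $(\st(m),t)$ for $(m,t)\in E$. Eve has the actions of $H_i$, and Adam has the actions $\tau(m,a)$ that he uses in $E$. This is a frame refining $K$. Eve resolves it because only Adam has been restricted, and $E$ is a resolver graph for Adam. So $K_i$ is GFG. By Steps 1 and 3, both items of the lemma hold with $C_i=\col(H_i)$.

Suppose that $K_i$ is not injective. Then there are $(m,t),(m',t')\in E$ with $\st(m)=\st(m')$ and $t\neq t'$. Since $K$ is injective, $\mu(t)=\mu(t')$. Since $T_i$ is reduced, we may assume by symmetry that there is a word $z\in\Foll(t')\setminus\Foll(t)$. By Lemma~\ref{lem:sync}(2), $T_i$ has a synchronising path. Follow a lift of it in $E$, and continue in $E$ up to $(m,t)$. We obtain a path of $B$ that ends in $m$ and follows a path $u$ of $S$ with $\End_{T_i}(u)=\{t\}$. Now $(\st(m),t')$ is a position of $H_i$, so this path of $B$ can be continued by reading $z$. By~\eqref{eq:trace}, $uz\in\Tr(T_i)$. Hence $z$ is readable from $t$, a contradiction.
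\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We choose a full, injective GFG frame $K_S$ over every node $S$, from the root downwards. Lemma~\ref{lem:root} gives $K_R$. If $S$ is $\X$-separating, the sets opposite for $S$ are closed under union, and we apply Lemma~\ref{lem:descent} to all its children together. Otherwise we apply it to each child separately.

For $p\in S$, let $\eta(p)$ be the set of states $q$ such that $(q,p)$ is a position of $K_S$. It is non-empty by fullness. Refinement gives (P1), injectivity gives (P2), and the first item of Lemma~\ref{lem:descent} gives (P3).

Along a branch, the sets provided by the second item are non-empty, nested, and alternately accepting and rejecting. They therefore decrease strictly, and the depth is at most $|\Gamma|$.
\end{proof}

\subsection{An optimal construction}\label{sec:upper}

\begin{proposition}\label{prop:upper}
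From $\ZL$ and an $\X$-placement $\eta$ in $Q$, one can build in polynomial time an alternating GFG $\X$-automaton $\A_\eta$ for $L$ with at most $|Q|$ states.
\end{proposition}

\subsubsection{The construction}

\textbf{States.}
The states are the elements of $\bigcup_{r\in R}\eta(r)$. The initial state is any element of $\eta(L)$. For a node $S$, let $q[S]$ be the state $p$ of $S$ such that $q\in\eta(p)$, if there is one. It is unique by (P2). By (P1), if $q[T]$ is defined and $S$ is the parent of $T$, then $q[S]=\mu(q[T])$.

\textbf{Transitions.}
The colours are the nodes of $\ZL$. Eve owns the square nodes and Adam the round ones. A round of the play is a walk down the tree, in which the owner of the current node either stops or descends to a child. Formally, when $q[S]\cdot a$ is defined, let $\varphi_S(q,a)$ be the disjunction (if $S$ is square) or the conjunction (if $S$ is round) of the following operands:
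\begin{itemize}
\item the atoms $(S,q')$ for $q'\in\eta(q[S]\cdot a)$; choosing one is called \emph{stopping at $S$};
\item the formulas $\varphi_T(q,a)$ for the children $T$ of $S$ such that $q[T]\cdot a$ is defined; choosing one is called \emph{descending to $T$}.
\end{itemize}
We put $\delta(q,a)=\varphi_R(q,a)$. If round $n$ of a play produces a descendant of $S$ as its colour, then this round goes through $\varphi_S$, and (P1) gives
\begin{equation}\label{eq:inv}
q_{n+1}[S]=q_n[S]\cdot a_n .
\end{equation}
In particular $q_n[R]=(a_0\dots a_{n-1})^{-1}L$ for all $n$.

\textbf{Acceptance condition.}
The \emph{top} of a play is the deepest common ancestor of the colours seen infinitely often. The play is accepting if its top is round. This is a Muller condition. It has a formula of polynomial size: for some round $S$, the nodes outside the subtree of $S$ are seen finitely often, and for each child $T$ of $S$, some node outside the subtree of $T$ is seen infinitely often.

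\begin{example}
For Example~\ref{ex:run}, a Rabin placement in $\{1,2,3,4\}$ has $\eta(u_0)=\{1,2\}$ and $\eta(u_1)=\{3,4\}$. It puts the two states of $U_b$ on $1$ and $3$, those of $U_c$ on $2$ and $4$, and the state of $V$ on $1$. When $a$ is read in state $1$, Eve may descend to $V$ or to $U$. She loses if she does both infinitely often, since the top is then the root.
\end{example}

\subsubsection{Proof of correctness}

\begin{lemma}\label{lem:gfg}
$\A_\eta$ is a GFG automaton for $L$.
\end{lemma}
\begin{proof}
We describe a resolver for Eve. Adam's is the same, applied at round nodes.

Let $w=a_0a_1\dots$ be the input. The \emph{age} at time $n$ of a state $t$ of a node $T$ is the largest $\ell\le n$ such that some path of $T$ labelled $a_{n-\ell}\dots a_{n-1}$ ends in $t$. For each square node $S$, Eve keeps a pointer, which is either undefined (as it is initially) or a state of a child of $S$. When round $n$ reaches $\varphi_S$, she acts as follows.
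\begin{itemize}
\item If the pointer is $q_n[T]$ for a child $T$, and $a_n$ is readable from it, she descends to $T$ and advances the pointer by $a_n$.
\item Otherwise she stops. Among the states of the children of $S$ that lie over $q_n[S]\cdot a_n$, she picks one, $t$, of maximal age at time $n+1$. She sets the pointer to $t$ and moves to a state of $\eta(t)$. If there is no such $t$, she picks any atom.
\end{itemize}

Suppose that $w\in L$ and that the top $S$ of a play following this strategy is square. From some time $n_0$ on, all colours are descendants of $S$. By~\eqref{eq:inv}, the states $q_n[S]$ for $n\ge n_0$ form a path $\pi$ of $S$, which is positive since $w\in L$. By (Z2), after increasing $n_0$, we may assume that $\pi$ lifts to a child. The children have finitely many states. So there is $n_1\ge n_0$ such that each of their states that can read $a_{n_0}\dots a_{n_1}$ can read the whole suffix $a_{n_0}a_{n_0+1}\dots$.

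Suppose that Eve stops at $S$ in a round $n\ge n_1$. The lift of $\pi$ provides a state over $q_n[S]\cdot a_n$ of age at least $n+1-n_0$. The state $t$ that she picks, in a child $T$, is at least as old, so it can read all the remaining letters. By~\eqref{eq:inv} applied to $T$, the pointer equals $q_{n'}[T]$ at all times $n'>n$, and she never stops at $S$ again.

So Eve stops at $S$ finitely often. Afterwards the pointer stays in one child, and all colours are descendants of that child. This contradicts the definition of the top.
\end{proof}

\begin{lemma}\label{lem:type}
On the plays of $\A_\eta$, the acceptance condition is equivalent to one of type $\X$.
\end{lemma}
\begin{proof}
We first show that if the top $S$ of a play is $\X$-separating, then $S$ itself is seen infinitely often. Otherwise every late colour is a descendant of a child of $S$. If the colours of rounds $n$ and $n+1$ are below the children $T$ and $T'$, then $q_{n+1}[T]$ and $q_{n+1}[T']$ are both defined, so $T=T'$ by (P3). All late colours are then below one child, a contradiction.

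For Rabin acceptance, take one pair for each round node $S$. Its only green colour is $S$, and its red colours are the nodes outside the subtree of $S$. A play satisfies this pair exactly when its top is $S$. For Streett acceptance, take the same pairs for the square nodes, and complement the condition. For parity acceptance, replace each node by its depth plus one.
\end{proof}

This proves Proposition~\ref{prop:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The automaton $\D$ is itself a GFG parity automaton, say with $n$ states and $d$ priorities. By Proposition~\ref{prop:lower}, $\ZL$ has depth at most $d$ and has a parity placement in a set of cardinality $n$. In a parity placement, distinct states at the same depth receive disjoint sets. So the nodes of $\ZL$ have at most $n(d+1)$ states in total.

The system $R$ is computable in polynomial time, by testing the states of $\D$ for language equivalence. By Proposition~\ref{prop:tree}, so is the whole tree. The theorem now follows from Lemma~\ref{lem:place} and Propositions~\ref{prop:lower} and~\ref{prop:upper}.
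\end{proof}

\subsection{Relation with non-deterministic automata and memory}\label{sec:mem}

Say that $L$ is \emph{thin} if $\mu$ is injective on every child of a round node of $\ZL$. For such languages, Adam's choices can be made by visiting the children in cyclic order, as in~\cite{CCL22,CCFL24}.

\begin{proposition}\label{prop:thin}
Let $L$ be thin and let $\eta$ be a Rabin placement. One can replace each conjunction of $\A_\eta$ by one of its operands and obtain a GFG automaton for $L$. Hence a minimal non-deterministic GFG Rabin automaton for $L$ has size $\size_{\mathrm{Rabin}}(L)$, and can be built in polynomial time from $\D$.
\end{proposition}
\begin{proof}
It suffices to give a resolver for Adam whose choice in $\varphi_S(q,a)$ depends only on $S$, $q$ and $a$. Order the children of each round node $S$ cyclically. By (P3), $q[T]$ is defined for at most one child $T$. If $q[T]\cdot a$ is defined, Adam descends to $T$. Otherwise he stops. He looks for the first child after $T$ that has a state $t$ over $q[S]\cdot a$, and moves to a state of $\eta(t)$. If there is no child $T$, the search starts at a fixed child. If there is no state $t$, he picks any atom.

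Suppose that the input is not in $L$ and that the top $S$ is round. As in Lemma~\ref{lem:gfg}, the states $q_n[S]$ eventually form a path that lifts to a child $T^*$. By the proof of Lemma~\ref{lem:type}, Adam stops at $S$ infinitely often. From some point on, each stop moves the play forward in the cyclic order without passing $T^*$, and between stops the play stays in the same child. So $q_n[T^*]$ is defined at some late time $n$. By injectivity it is the current state of the lift, so it can read all the remaining letters. Then Adam never stops at $S$ again, a contradiction.
\end{proof}

Here are two classes of thin languages.
\begin{itemize}
\item \emph{Languages of deterministic coBüchi automata.} For a coBüchi condition, an accepting set has no rejecting subset. By the proof of Proposition~\ref{prop:lower}, the tree has depth at most $1$.
\item \emph{Languages recognised by a Muller condition on the edges of $R$.} The maximal strongly connected subgraphs of a node whose generic paths are opposite satisfy (Z1)--(Z3). So all nodes are subgraphs of $R$.
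\end{itemize}

Muller languages belong to the second class. They have a single residual, so the nodes of $\ZL$ are sets of letters. We recover the classical Zielonka tree~\cite{Zie98}, with an additional root when the set of all letters is accepting.

Let $\mem(L)$ be the least number of memory states that suffices for Eve in all games with condition $L$ that she wins, where edges may be unlabelled. For a Muller language, $\mem(L)$ is obtained from the classical tree by giving the value $1$ to leaves, adding at round nodes and maximising at square nodes~\cite{DJW97}. Comparing with Definition~\ref{def:size} gives the following strengthening of the main theorem of~\cite{CCL22}.

\begin{corollary}\label{cor:mem}
Let $L$ be a Muller language. The least size of a GFG Rabin automaton for $L$ is $\mem(L)$, with or without alternation. The least size of an alternating GFG Streett automaton for $L$ is $\mem(\Sigma^\omega\setminus L)$.
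\end{corollary}

The formulas also relate the types of acceptance to each other.

\begin{corollary}
If an $\omega$-regular language has alternating GFG Rabin and Streett automata of sizes $m$ and $m'$, then it has an alternating GFG parity automaton of size at most $mm'$.
\end{corollary}
\begin{proof}
We show $\size_{\mathrm{parity}}(p)\le\size_{\mathrm{Rabin}}(p)\,\size_{\mathrm{Streett}}(p)$ by induction from the leaves. At a square node, each state over $p$ has Rabin size at most that of $p$, and the Streett sizes of these states add up to at most that of $p$. At a round node the two types are exchanged. It remains to sum over $R$ and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Minimising the number of Rabin pairs is NP-complete}\label{sec:pairs}

The automaton $\A_\eta$ uses one pair for each round node, which can be wasteful. We now prove the conjecture stated in the last remark of~\cite[Section~3]{CCL22}, formalised as follows.

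\begin{theorem}\label{thm:pairs}
The following problem is NP-complete. Given the Zielonka tree of a Muller language $L$ and an integer $k$, is there a non-deterministic GFG Rabin automaton for $L$ with $\mem(L)$ states and at most $k$ pairs?
\end{theorem}

The idea of the reduction is that two round nodes can use the same pair when they occupy disjoint sets of states. A pair then behaves like a bin whose capacity is the number of states.

\begin{proof}
\emph{Membership in NP.}
If $k$ is at least the number of round nodes, the answer is yes. Otherwise we guess the automaton $\A$. Transitions with the same source, letter and target can be merged without changing the language, the number of states or pairs, or good-for-gameness~\cite[Section~3.2.4]{CCL22}. So $\A$ has a description of polynomial size.

The tree yields a deterministic parity automaton $\mathcal P$ for $L$ of polynomial size~\cite{CCF21}. We check that every word with an accepting play in $\A$ is accepted by $\mathcal P$. This is one Streett emptiness test on $\A\times\mathcal P$ for each pair, and takes polynomial time. A resolver for Eve is a winning strategy in a game on $\A\times\mathcal P$, with the condition ``$\A$ accepts or $\mathcal P$ rejects''. This is a Rabin condition, so positional strategies suffice~\cite{Kla94}. We guess one and verify it by another Streett emptiness test.

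\medskip\noindent\emph{The reduction.}
Bin packing is NP-complete even with numbers written in unary~\cite{GJ79}. Take an instance with items of sizes $m_1,\dots,m_n$, where $n\geq1$, and $b$ bins of capacity $\kappa$. After doubling all sizes and the capacity, we may assume $2\le m_i\le\kappa$. Add an item of size $m_0=\kappa$. The instance is positive exactly when the items $0,\dots,n$ fit in $k=b+1$ bins.

Let $\Sigma$ be the disjoint union of alphabets $\Sigma_0,\dots,\Sigma_n$ with $|\Sigma_i|=m_i$. Let $L$ be the Muller language whose accepting sets are exactly $\Sigma_0,\dots,\Sigma_n$. Its tree has a square root with the round children $\Sigma_i$. The children of $\Sigma_i$ are $m_i$ leaves, each omitting one letter. So the tree has polynomial size, and $\mem(L)=\kappa$.

\medskip\noindent\emph{From a packing to an automaton.}
Choose a Rabin placement in $\{1,\dots,\kappa\}$ that gives $m_i$ elements to the node $\Sigma_i$, with disjoint sets for items in the same bin. Proposition~\ref{prop:thin} gives a non-deterministic GFG Rabin automaton with one pair for each $\Sigma_i$. Merge the pairs of each bin, by taking the union of their green sets and the intersection of their red sets.

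A play satisfying an old pair satisfies the merged one. Conversely, suppose that a play satisfies a merged pair. Its late colours lie in the subtrees of the nodes $\Sigma_i$ of one bin. These nodes occupy disjoint sets of states, so consecutive late colours lie in the same subtree. Hence the play satisfies one of the old pairs. The automaton thus has the same accepting plays as before, with $\kappa$ states and at most $k$ pairs.

\medskip\noindent\emph{From an automaton to a packing.}
Let $\A$ have $\kappa$ states and at most $k$ pairs, and fix a finite-memory resolver for Eve. For each $i$, restrict its reachable configurations to the letters of $\Sigma_i$, and take a bottom component. Let $\A_i$ consist of the states and transitions of $\A$ used in this component.

The automaton $\A_i$ is strongly connected and reads exactly the letters of $\Sigma_i$. It is a GFG Rabin automaton for $L\cap\Sigma_i^\omega$. Indeed, the component provides a resolver, and $\A_i$ accepts only words of $L$ because its states are reachable in $\A$ and $L$ is prefix-independent. By Corollary~\ref{cor:mem}, $\A_i$ has at least $m_i$ states.

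A generic path of the component reads a word of $L$. So there is a pair $j(i)$ for which $\A_i$ has a green transition and no red one. Suppose that $j(i)=j(i')$ with $i\neq i'$, and that $\A_i$ and $\A_{i'}$ share a state. Then some play of $\A$ uses infinitely often exactly the transitions of $\A_i$ and $\A_{i'}$. It is accepting, although its recurring letters form the rejecting set $\Sigma_i\cup\Sigma_{i'}$. This is impossible. So the automata $\A_i$ with the same value of $j$ have disjoint sets of states, and $j$ packs the items into $k$ bins of capacity $\kappa$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For GFG automata with acceptance on transitions, we have obtained the following picture.
\begin{itemize}
\item With alternation, the least number of states is given by a formula on one tree, for every $\omega$-regular language and for Rabin, Streett, Muller and parity acceptance.
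\item A minimal automaton can be built in polynomial time from a deterministic parity automaton.
\item For Rabin acceptance and thin languages, alternation saves no state. For Muller languages the minimum is the memory of Eve.
\item Minimising the number of Rabin pairs as well is NP-complete, already for non-deterministic automata and Muller languages.
\end{itemize}

The equality with memory does not extend to all $\omega$-regular languages. The set of words over $\{a,b\}$ without the factor $aa$ has three residuals, so it needs three states. These residuals are ordered by inclusion, so its memory is $1$~\cite{CFH14}. The memory of general $\omega$-regular languages is characterised by other means in~\cite{CO25}. We have also not addressed inputs given as GFG Rabin, Streett or Muller automata, for which the tree can be exponentially larger than the input.

\begin{thebibliography}{99}\small

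\bibitem{AK22} B.~Abu Radi and O.~Kupferman. Minimization and canonization of GFG transition-based automata. \emph{Logical Methods in Computer Science}, 18(3), 2022.

\bibitem{BKLS20} U.~Boker, D.~Kuperberg, K.~Lehtinen and M.~Skrzypczak. On the succinctness of alternating parity good-for-games automata. In \emph{FSTTCS}, 2020. arXiv:2009.14437.

\bibitem{BL19} U.~Boker and K.~Lehtinen. Good for games automata: from nondeterminism to alternation. In \emph{CONCUR}, 2019. arXiv:1906.11624.

\bibitem{BL69} J.~R. Büchi and L.~H. Landweber. Solving sequential conditions by finite-state strategies. \emph{Transactions of the AMS}, 138:295--311, 1969.

\bibitem{Cas22} A.~Casares. On the minimisation of transition-based Rabin automata and the chromatic memory requirements of Muller conditions. In \emph{CSL}, 2022. arXiv:2105.12009.

\bibitem{CCF21} A.~Casares, T.~Colcombet and N.~Fijalkow. Optimal transformations of games and automata using Muller conditions. In \emph{ICALP}, 2021.

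\bibitem{CCFL24} A.~Casares, T.~Colcombet, N.~Fijalkow and K.~Lehtinen. From Muller to parity and Rabin automata: optimal transformations preserving (history) determinism. \emph{TheoretiCS}, 3, 2024. arXiv:2305.04323.

\bibitem{CCL22} A.~Casares, T.~Colcombet and K.~Lehtinen. On the size of good-for-games Rabin automata and its link with the memory in Muller games. In \emph{ICALP}, 2022. Section numbers refer to arXiv:2204.11333.

\bibitem{CIKMP25} A.~Casares, O.~Idir, D.~Kuperberg, C.~Mascle and K.~Prakash. On the minimisation of deterministic and history-deterministic generalised (co)Büchi automata. In \emph{CSL}, 2025. arXiv:2407.18090.

\bibitem{CLW26} A.~Casares, C.~Löding and I.~Walukiewicz. Layered automata: a canonical model for automata over infinite words. arXiv:2601.15940, 2026.

\bibitem{CM24} A.~Casares and C.~Mascle. The complexity of simplifying $\omega$-automata through the alternating cycle decomposition. arXiv:2401.03811, 2024.

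\bibitem{CO25} A.~Casares and P.~Ohlmann. The memory of $\omega$-regular and $\mathrm{BC}(\Sigma^0_2)$ objectives. arXiv:2502.05840, 2025.

\bibitem{Col13} T.~Colcombet. \emph{Fonctions régulières de coût}. Habilitation thesis, Université Paris Diderot, 2013.

\bibitem{CFH14} T.~Colcombet, N.~Fijalkow and F.~Horn. Playing safe. In \emph{FSTTCS}, 2014.

\bibitem{DJW97} S.~Dziembowski, M.~Jurdziński and I.~Walukiewicz. How much memory is needed to win infinite games? In \emph{LICS}, pages 99--110, 1997.

\bibitem{Ehl25} R.~Ehlers. Rerailing automata. Preprint, 2025.

\bibitem{ES22} R.~Ehlers and S.~Schewe. Natural colors of infinite words. In \emph{FSTTCS}, 2022.

\bibitem{Fis75} R.~Fischer. Sofic systems and graphs. \emph{Monatshefte für Mathematik}, 80:179--186, 1975.

\bibitem{GJ79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{HP06} T.~A. Henzinger and N.~Piterman. Solving games without determinization. In \emph{CSL}, pages 395--410, 2006.

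\bibitem{Kla94} N.~Klarlund. Progress measures, immediate determinacy, and a subset construction for tree automata. \emph{Annals of Pure and Applied Logic}, 69:243--268, 1994.

\bibitem{KS15} D.~Kuperberg and M.~Skrzypczak. On determinisation of good-for-games automata. In \emph{ICALP}, pages 299--310, 2015.

\bibitem{LM95} D.~Lind and B.~Marcus. \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.

\bibitem{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoretical Computer Science}, 200:135--183, 1998.

\end{thebibliography}

\end{document}
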